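\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Rec}{\mathcal{R}_\alpha}
\newcommand{\hRec}{\widehat{\mathcal{R}}_\alpha}
\newcommand{\germ}{\mathfrak{g}}
\newcommand{\PS}{\mathcal{PS}_\varphi}
\newcommand{\half}{\tfrac12}
\newcommand{\recto}{\rightsquigarrow}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
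\theoremstyle{remark}
\newtheorem*{question}{Question}

\title{Partial cross-sections: \\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marty classified the partial cross-sections of a continuous flow on a compact manifold by their cohomology classes relative to a recurrent set. We give a short, self-contained proof of this classification, and of the accompanying existence and cardinality theorems.

All sections are produced by one separation lemma. The proof also sharpens the homological criterion, which only needs to be tested on connecting orbits.
\end{abstract}

\section*{Introduction}

A hypersurface that is transverse to a flow and meets all its orbits reduces the flow to a return map. After work of Schwartzman \cite{Sch} and Sullivan \cite{Sul}, Fried \cite{Fri} determined the cohomology classes of these global cross-sections, and showed that the class determines the section up to isotopy along the flow. A \emph{partial cross-section} may miss some orbits. Mosher \cite{Mos91} studied such surfaces for pseudo-Anosov flows, and Marty \cite{MarI,MarII} classified them for all continuous flows.

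Marty's proof spans two papers. It builds a complete equivariant Lyapunov function, and identifies sections first with homotopy classes of pre-Lyapunov maps and then with monotone functions on Conley's order. It reaches the homological criterion through a compactness argument in an inverse limit of homology groups.

\begin{question}
Can the classification be read directly from the pseudo-orbits?
\end{question}

We show that it can. Let $\varphi$ be a continuous flow on a compact connected topological manifold $M$, possibly with boundary, and let $\alpha$ be in $H^1(M,\ZZ)$. Informally, $-\alpha$ is \emph{quasi-Lyapunov} if the integral of $\alpha$ along pseudo-orbits with small jumps is bounded below. This always holds for $\alpha=0$.

\begin{maintheorem}\label{thm-A}
A class $\alpha\neq0$ is represented by a partial cross-section if and only if $-\alpha$ is quasi-Lyapunov. The class $0$ is represented by one if and only if $\varphi$ is not chain recurrent.
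\end{maintheorem}

The sections in the class $\alpha$ all avoid a compact invariant set $\Rec$, the $\alpha$-recurrent set. They are told apart by the cohomology relative to the germ of $\Rec$, which comes with a natural map $\pi_\germ\colon H^1(M,\germ(\Rec))\to H^1(M)$. Let $D_{\varphi,\alpha}\subset H_1(M,\germ(\Rec))$ be Marty's set of relative asymptotic pseudo-directions. Call an orbit \emph{connecting} if it tends to $\Rec$ in both time directions.

\begin{maintheorem}\label{thm-B}
Suppose that $-\alpha$ is quasi-Lyapunov. Each partial cross-section $S$ cohomologous to $\alpha$ has a class $[S]_\germ$ in $H^1(M,\germ(\Rec))$, and two of them have the same class if and only if they are isotopic along the flow. For $\beta$ in $H^1(M,\germ(\Rec))$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\beta=[S]_\germ$ for a partial cross-section $S$ cohomologous to $\alpha$;
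\item $\beta\neq0$, $\pi_\germ(\beta)=\alpha$ and $\beta(D_{\varphi,\alpha})\geq0$;
\item $\beta\neq0$, $\pi_\germ(\beta)=\alpha$ and $\beta$ is non-negative on every connecting orbit.
\end{enumerate}
\end{maintheorem}

Without (iii), this is the classification \cite[Theorems B and 6.9]{MarII}. Condition (iii) seems to be new, and it is what spares us the compactness argument in homology.

Write $\PS(\alpha)$ for the set of partial cross-sections cohomologous to $\alpha$, modulo isotopy along the flow. We also recover Marty's count. It involves an oriented graph $G_{\varphi,\alpha}$ whose vertices are the connected components of $\Rec$.

\begin{maintheorem}\label{thm-C}
Suppose that $\PS(\alpha)$ is not empty. Then it is at most countable, and it is infinite if $\alpha=0$. If $\alpha\neq0$, it is finite exactly when $G_{\varphi,\alpha}$ is finite and transitive, and it is a singleton exactly when $\Rec$ is empty or connected.
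\end{maintheorem}

One definition has to be corrected. Our sections are compact sets that admit a flow box, whereas \cite{MarII} also requires them to be topological manifolds. The requirement is automatic if $\dim M\leq3$ or if $\varphi$ comes from a continuous vector field, and our statements then contain those of \cite{MarII} literally. For general continuous flows it must be dropped: the level sets used in \cite[Lemma 3.4]{MarII} need not be manifolds, and with that requirement Theorem~\ref{thm-A} is false in dimension~$4$. See Appendix~\ref{app}.

The proof takes place on the $\ZZ$-covering defined by $\alpha$. There, a section is a level set of a \emph{staircase}, an equivariant function that increases along the flow and may pause only at integer heights. We need one construction, Lemma~\ref{lem-sep}: if no pseudo-orbit leads from $A$ to $B$, then a staircase separates $A$ from $B$. With $A$ and $B$ empty, it gives existence. With two points of an orbit, it identifies $\Rec$. With two halves of the recurrent set, it realizes $\beta$. The cases where $\alpha$ is zero or not primitive, or where $\Rec$ is empty, need no separate construction. We use neither Conley's nor Fried's theorem, and no result of \cite{MarI,MarII}.

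Several ideas are borrowed. The framework is Marty's, as is the encoding of a section by the values of an equivariant function on the recurrent set. Lemma~\ref{lem-sep} takes the place of \cite[Theorems 4.1 and 4.11]{MarI}. Its proof adapts Conley's construction of Lyapunov functions \cite{Con}, and its statement is modelled on Urysohn's lemma for ordered spaces \cite{Nac}; see also \cite{AW}. Averaging along the flow and sliding one section onto another are classical for global sections \cite{Sch,Fri}. Chain recurrence in coverings appears in \cite{Mos89,FKLZ}. The way we extract a connecting orbit is akin to the Butler--McGehee lemma \cite{HSZ}. For Anosov flows, connecting orbits already describe $G_{\varphi,\alpha}$ in \cite{MarIII}, by shadowing.

Sections~\ref{sec-top} and~\ref{sec-dyn} contain the definitions. Theorems~\ref{thm-A}, \ref{thm-B} and~\ref{thm-C} are proved in Sections~\ref{sec-exist}, \ref{sec-hom} and~\ref{sec-card} respectively.

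\section{Preliminary: topology}\label{sec-top}

Homology and cohomology have integer coefficients. We write $\TT=\RR/\ZZ$, and identify $H^1(M)$ with the group of homotopy classes of maps $M\to\TT$.

\subsection{Sections}\label{sec-sections}

A \emph{section} is a compact set $S\subset M$ such that, for some $\delta>0$, the map $(x,t)\mapsto\varphi_t(x)$ is a homeomorphism from $S\times{]-\delta,\delta[}$ onto an open subset of $M$. A \emph{partial cross-section} is a non-empty section.

Let $\chi\colon\RR\to\TT$ be equal to $\half+\frac t\delta$ on $[-\frac\delta2,\frac\delta2]$ and to $0$ elsewhere. The class $[S]\in H^1(M)$ is the class of the map
\[
F_S\colon M\to\TT,\qquad F_S(y)=\sum_{(x,t)\in S\times\RR,\ \varphi_t(x)=y}\chi(t).
\]
At most one term of the sum is non-zero. The empty section has class $0$.

An \emph{isotopy along the flow} is a continuous family of functions $\theta_s\colon S\to\RR$, $s\in[0,1]$, with $\theta_0=0$, such that each map $x\mapsto\varphi_{\theta_s(x)}(x)$ is injective. It goes from $S$ to the image $S'$ of the last map. Since $S\times\RR\to M$ is a local homeomorphism, all the images are sections, and replacing $\chi(t)$ with $\chi(t-\theta_s(x))$ gives a homotopy from $F_S$ to $F_{S'}$ when $\delta$ is small. This homotopy, like the one obtained by shrinking $\delta$, vanishes outside a compact set $\varphi_{[-r,r]}(S)$.

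\subsection{The $\ZZ$-covering}

Fix a map $f\colon M\to\TT$ in the class $\alpha$, with $f=0$ if $\alpha=0$. Set
\[
N=\{(x,t)\in M\times\RR : f(x)=t \bmod 1\},
\]
with the projection $p(x,t)=x$, the height $h(x,t)=t$ and the deck transformation $\tau(x,t)=(x,t+1)$. We do not need $N$ to be connected. The flow lifts to $N$, where we still call it $\varphi$. Choose a metric $d$ on $M$ for which $f$ is $1$-Lipschitz, and give $N$ the metric $\max(d(x,x'),|t-t'|)$.

A function $g$ on $N$ is \emph{equivariant} if $g\circ\tau=g+1$. The continuous equivariant functions are the lifts of the maps $M\to\TT$ in the class $\alpha$. Each is the sum of $h$ and a function on $M$. So they are proper, uniformly continuous, and at bounded distance from each other.

\section{Preliminary: dynamics}\label{sec-dyn}

An \emph{$\epsilon$-pseudo-orbit} is a right-continuous map from a closed interval of $\RR$ to $M$ or $N$ that follows the flow, except for jumps of size less than $\epsilon$. The jump times are at least $1$ apart, and at least $1$ after the initial time if there is one. We write $x\to_\epsilon y$ if an $\epsilon$-pseudo-orbit, possibly of length zero, goes from $x$ to $y$. This relation is transitive. We always take $\epsilon$ small, so that pseudo-orbits lift from $M$ to $N$. A pseudo-orbit can be extended to $\RR$ by the orbits of its ends.

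A sequence of pseudo-orbits $\gamma_k\colon\RR\to N$ is \emph{fine} if the size of the jumps tends to $0$. A bounded time interval contains boundedly many jumps, so a fine sequence satisfies
\begin{equation}\label{eq-track}
\gamma_k(t_k)\to z\quad\Longrightarrow\quad \gamma_k(t_k+t)\to\varphi_t(z)\ \text{ locally uniformly in } t.
\end{equation}

\begin{definition}
The class $-\alpha$ is \emph{quasi-Lyapunov} if there are $\epsilon_0>0$ and $C$ such that $x\to_{\epsilon_0}y$ implies $h(y)\geq h(x)-C$, for all $x,y$ in $N$.

Let $\hRec$ be the set of points of $N$ that lie on a periodic $\epsilon$-pseudo-orbit of $N$ for every $\epsilon>0$. The \emph{$\alpha$-recurrent set} is $\Rec=p(\hRec)$.
\end{definition}

The class $0$ is quasi-Lyapunov, and $\mathcal R_0$ is the chain recurrent set. In \cite{MarII} the jumps are spaced by an arbitrary $T>0$, which amounts to rescaling time. Theorem~\ref{thm-stair} will show that the quasi-Lyapunov property, and the set $\Rec$ when it holds, do not depend on $T$.

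\section{Existence of partial cross-sections}\label{sec-exist}

\begin{definition}
A \emph{staircase} is a continuous equivariant function $g\colon N\to\RR$ such that $g(\varphi_t(x))\geq g(x)$ for all $x\in N$ and $t>0$, with equality only if $g(x)\in\ZZ$.
\end{definition}

If $g$ is a staircase, so are $g\circ\varphi_s$ for $s\in\RR$ and $g+k$ for $k\in\ZZ$. Theorem~\ref{thm-A} will follow from the next statement.

\begin{theorem}\label{thm-stair}
A staircase exists if and only if $-\alpha$ is quasi-Lyapunov. In that case every staircase is integer-valued on $\hRec$, and at any other point some staircase takes the value $\half$.
\end{theorem}

\subsection{Staircases and sections}

\begin{lemma}\label{lem-dict}
If $g$ is a staircase, then $S_g=p(\{g=\half\})$ is a section cohomologous to $\alpha$, and $F_{S_g}$ has an equivariant lift that agrees with $g$ wherever $g$ is an integer. Every section cohomologous to $\alpha$ is of the form $S_g$.
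\end{lemma}

\begin{proof}
An orbit meets the compact set $\Sigma=\{g=\half\}$ if and only if $g$ takes values on both sides of $\half$ along it. These orbits form an open set $O_g$. For $x\in O_g$, there is a unique time $t_g(x)$ at which the orbit of $x$ meets $\Sigma$. It is continuous in $x$, because $t_g(x)-t$ has the sign of $\half-g(\varphi_t(x))$. So the flow identifies $\Sigma\times\RR$ with $O_g$. For small $\delta$, the set $\varphi_{[-\delta,\delta]}(\Sigma)$ lies in $\{0<g<1\}$, where $p$ is injective. Hence $S_g$ is a section.

Round $g$ to the nearest integer, except on each box $\tau^k\varphi_{[-\delta/2,\delta/2]}(\Sigma)$, where we interpolate linearly in time from $k$ to $k+1$. The result is the required lift of $F_{S_g}$. It is continuous and equivariant, so $[S_g]=\alpha$.

Conversely, if $[S]=\alpha$, an equivariant lift $g$ of $F_S$ is a staircase with $S_g=S$.
\end{proof}

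\begin{lemma}\label{lem-descent}
Let $g$ be a staircase and $c<c'$. For small $\epsilon$, no $\epsilon$-pseudo-orbit visits $\{g\geq c'\}$ and later $\{g\leq c\}$.
\end{lemma}

\begin{proof}
Pick a non-integer $a$ in $]c,c'[$. We have $g>a$ on the closed set $\varphi_1(\{g\geq a\})$. As $g$ is proper, $g\geq a+\eta$ on this set for some $\eta$ in $]0,c'-a[$. Take $\epsilon$ so that a jump changes $g$ by less than $\eta$. After visiting $\{g\geq c'\}$, a pseudo-orbit reaches its next jump with $g\geq a+\eta$, so it lands in $\{g\geq a\}$. It then flows for a time at least $1$, and reaches the following jump with $g\geq a+\eta$ again. Thus it never leaves $\{g\geq a\}$.
\end{proof}

We use the lemma in two forms. Taking $c=0$, $c'=1$ and translating by powers of $\tau$, we see that for small $\epsilon$ every $\epsilon$-pseudo-orbit $\gamma$ satisfies
\begin{equation}\label{eq-floor}
g(\gamma(t))>\lfloor g(\gamma(s))\rfloor-1\qquad\text{for } s\leq t.
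\end{equation}
Taking arbitrary $c<c'$, we see that every fine sequence satisfies
\begin{equation}\label{eq-mono}
s_k\leq t_k,\quad \gamma_k(s_k)\to x,\quad \gamma_k(t_k)\to y\quad\Longrightarrow\quad g(x)\leq g(y).
\end{equation}

\subsection{The separation lemma}

\begin{lemma}\label{lem-sep}
Suppose that $-\alpha$ is quasi-Lyapunov. Let $A,B\subset N$, with $\tau A\subset A$ and with $h$ bounded below on $A$ and above on $B$. If for some $\epsilon$ no $\epsilon$-pseudo-orbit goes from $A$ to $B$, then there is a staircase $g$ with $g\geq1$ on $\varphi_1(A)$ and $g\leq0$ on $\varphi_{-1}(B)$.
\end{lemma}

\begin{proof}
We may assume $\epsilon\leq\epsilon_0$. Add to $A$ a set $\{h\geq m\}$ with $m>C+\sup_Bh$; this preserves the hypotheses. Let $W$ be the set of $y$ such that $x\to_\epsilon y$ for some $x\in A$. It contains $A$, it misses $B$, it satisfies $\tau W\subset W$, and $h$ is bounded below on it. So
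\[
n(x)=\max\{k\in\ZZ: x\in\tau^{k-1}W\}
\]
is a finite equivariant function, with $n\geq1$ on $A$ and $n\leq0$ on $B$. A pseudo-orbit can be prolonged by a long arc and a jump, so
\begin{equation}\label{eq-trap}
n(y)\geq n(x)\qquad\text{whenever } t\geq1 \text{ and } d(y,\varphi_t(x))<\epsilon.
\end{equation}

It remains to smooth $n$. Take a $\tau$-invariant, locally finite partition of unity $(\rho_i)$ on $N$ whose supports have diameter less than $\epsilon$. Define three continuous equivariant functions:
\[
u=\sum_i\Big(\min_{\supp\rho_i}n\Big)\rho_i,\qquad
v=\min_{0\leq t\leq1}u\circ\varphi_t,\qquad
g=\int_0^1v\circ\varphi_t\,dt.
\]
By \eqref{eq-trap}, we have $u\leq n\leq u\circ\varphi_t$ for all $t\geq1$. Hence $v=\inf_{t\geq0}u\circ\varphi_t$. So $v$ is non-decreasing along the flow, and
\[
v\leq n\leq v\circ\varphi_1.
\]
The derivative of $g$ along the flow is $v\circ\varphi_1-v\geq0$. If it vanishes at $x$, then $v$ is equal to $n(x)$ on $\varphi_{[0,1]}(x)$, and $g(x)=n(x)$ is an integer. Thus $g$ is a staircase. Finally,
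\[
n\circ\varphi_{-1}\leq v\leq g\leq v\circ\varphi_1\leq n\circ\varphi_1
\]
gives the bounds on $\varphi_1(A)$ and $\varphi_{-1}(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stair}]
If a staircase exists, then $-\alpha$ is quasi-Lyapunov by \eqref{eq-floor}. The converse is Lemma~\ref{lem-sep} with $A=B=\emptyset$.

Let $x\in\hRec$, and take a fine sequence of periodic pseudo-orbits with $\gamma_k(0)=x$. Then $\gamma_k(1)\to\varphi_1(x)$, and $\gamma_k$ comes back to $x$ later. By \eqref{eq-mono}, every staircase satisfies $g(\varphi_1(x))\leq g(x)$, so $g(x)\in\ZZ$.

Let $x\notin\hRec$, and take $\epsilon\leq\epsilon_0$ such that no periodic $\epsilon$-pseudo-orbit passes through $x$. Set $A=\{\tau^kx:k\geq0\}$ and $B=\{\varphi_{-1}(x)\}$. An $\epsilon$-pseudo-orbit from $A$ to $B$ would extend to one of positive length from some $\tau^kx$ to $x$. Concatenating its translates would give a periodic pseudo-orbit through $x$ if $k=0$, and an unbounded descent of $h$ if $k>0$. Both are excluded. So Lemma~\ref{lem-sep} gives a staircase $g$ that takes the values $0$ and $1$ on the orbit of $x$. Then some $g\circ\varphi_s$ takes the value $\half$ at $x$.
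\end{proof}

\begin{corollary}\label{cor-rec}
Suppose that $-\alpha$ is quasi-Lyapunov. Then $\hRec$ is closed, invariant under the flow, and contains the limit sets of all orbits in $N$. The sections cohomologous to $\alpha$ cover exactly $M\setminus\Rec$.
\end{corollary}

\begin{proof}
The set $\hRec$ is the intersection of the sets $\{g\in\ZZ\}$ over all staircases, so it is closed and invariant. A staircase is monotone along each orbit, hence constant on its limit sets, hence integer-valued on them. The last claim follows from Theorem~\ref{thm-stair} and Lemma~\ref{lem-dict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
By Lemma~\ref{lem-dict} and Theorem~\ref{thm-stair}, a section cohomologous to $\alpha$ exists if and only if $-\alpha$ is quasi-Lyapunov. If $\alpha\neq0$, such a section is not empty. If $\alpha=0$, Corollary~\ref{cor-rec} shows that a non-empty one exists if and only if $\mathcal R_0\neq M$.
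\end{proof}

\section{The homological criterion}\label{sec-hom}

From now on, $-\alpha$ is quasi-Lyapunov.

\subsection{Germs and potentials}

With $U$ running over the open neighborhoods of $\Rec$, set
\[
H^1(M,\germ(\Rec))=\varinjlim H^1(M,U),\qquad H_1(M,\germ(\Rec))=\varprojlim H_1(M,U).
\]
The second group is topologized as an inverse limit of discrete groups. An element of the first group acts on it through some $H_1(M,U)$, hence continuously.

An $\epsilon$-pseudo-orbit in $M$ with both ends in $\Rec$ has a class in $H_1(M,\germ(\Rec))$, obtained by filling its jumps with short paths. Let $D_\epsilon$ be the set of these classes. Marty's set is
\[
D_{\varphi,\alpha}=\bigcap_{\epsilon>0}\overline{D_\epsilon}.
\]
A connecting orbit also has a class: its component in $H_1(M,U)$ is the class of any arc outside of which the orbit stays in $U$.

A map $M\to\TT$ that vanishes near $\Rec$ represents a class $\beta$ in $H^1(M,\germ(\Rec))$. If $\pi_\germ(\beta)=\alpha$, we call an equivariant lift $b\colon N\to\RR$ of such a map a \emph{potential} of $\beta$. It is integer-valued near $\hRec$. For every path $c\colon[0,1]\to N$ whose ends are close enough to $\hRec$, we have
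\begin{equation}\label{eq-pot}
\beta(p\circ c)=b(c(1))-b(c(0)).
\end{equation}

\begin{lemma}\label{lem-pot}
Every class $\beta$ with $\pi_\germ(\beta)=\alpha$ has a potential. Two such classes are equal if and only if their potentials differ by a constant on $\hRec$.
\end{lemma}

\begin{proof}
Say that $\beta$ comes from $H^1(M,U)$. Then $\alpha$ vanishes on $U$, so $f|_U$ has a real lift $w$. Let $\rho$ be a cut-off function supported in $U$ and equal to $1$ near $\Rec$. The map $f-\rho w$ represents a class above $\alpha$. By the exact sequence $H^0(U)\to H^1(M,U)\to H^1(M)$, adding a suitable locally constant integer function to $w$ turns this class into $\beta$.

The difference of two potentials is a function on $M$, integer-valued near $\Rec$. If the classes are equal, it is constant on $\Rec$, by \eqref{eq-pot} and the connectedness of $M$. If it is constant on $\Rec$, it is constant near $\Rec$, and a linear homotopy shows that the classes are equal.
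\end{proof}

\subsection{Isotopy along the flow}

\begin{lemma}\label{lem-iso}
If two staircases $g_0,g_1$ agree on $\hRec$, then $S_{g_0}$ and $S_{g_1}$ are isotopic along the flow.
\end{lemma}

\begin{proof}
Along any half-orbit, $g_0$ and $g_1$ have the same limit. Indeed $g_0-g_1$ is bounded, so if one limit is infinite, so is the other. If they are finite, the half-orbit accumulates at a point of $\hRec$, where $g_0=g_1$. With the notation of the proof of Lemma~\ref{lem-dict}, it follows that $O_{g_0}=O_{g_1}$. On this set, define $t_s=(1-s)t_{g_0}+s\,t_{g_1}$ for $s\in[0,1]$.

We have $t_s\circ\varphi_t=t_s-t$, so $x\mapsto\varphi_{s\,t_{g_1}(x)}(x)$ is a bijection from $\{g_0=\half\}$ onto $\{t_s=0\}$. For $k>0$, the point $\tau^kx$ reaches the level $\half$ of each $g_i$ earlier than $x$ does, if both reach it. So $t_s(\tau^kx)<t_s(x)$, and $p$ is injective on $\{t_s=0\}$. Therefore $\theta_s(p(x))=s\,t_{g_1}(x)$, for $x\in\{g_0=\half\}$, is an isotopy along the flow from $S_{g_0}$ to $S_{g_1}$.
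\end{proof}

\subsection{Realizing a class}

\begin{lemma}\label{lem-real}
Let $b$ be a potential of a class $\beta$ that is non-negative on every connecting orbit. Then some staircase agrees with $b$ on $\hRec$.
\end{lemma}

\begin{proof}
The sets $A=\hRec\cap\{b\geq1\}$ and $B=\hRec\cap\{b\leq0\}$ are closed and invariant under the flow. It suffices to show that for some $\epsilon$, no $\epsilon$-pseudo-orbit goes from $A$ to $B$. Indeed, Lemma~\ref{lem-sep} then gives a staircase with $g\geq1$ on $A$ and $g\leq0$ on $B$, and equivariance forces $g=b$ on $\hRec$.

Suppose instead that there is a fine sequence $(\gamma_k)$ of pseudo-orbits that begin in $A$ and end in $B$. By \eqref{eq-floor}, they eventually lie in a fixed compact set. Let $P$ be the set of all accumulation points of sequences $\gamma_k(t_k)$. It is compact, it meets $B$, and it is invariant by \eqref{eq-track}.

The compact set $\{b=\half\}$ misses $\hRec$. By Theorem~\ref{thm-stair}, it is covered by finitely many open sets $\{g_i\notin\ZZ\}$, where the $g_i$ are staircases. Their sum $L=\sum_ig_i$ is non-decreasing along the flow, satisfies \eqref{eq-mono}, and has $L\circ\varphi_{-1}<L$ on $\{b=\half\}$. Choose $y$ that minimizes $L$ on $P\cap B$.

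Along a subsequence, $y=\lim\gamma_k(s_k)$. Set
\[
t_k=\sup\{t\leq s_k: b(\gamma_k(t))\geq\half\}.
\]
After a further extraction, $\gamma_k(t_k)$ converges to a point $z\in P$. We have $b(z)=\half$ since the jumps tend to $0$, and $L(z)\leq L(y)$ by \eqref{eq-mono}. The orbit of $z$ misses $\hRec$, so it does not contain $y$, and \eqref{eq-track} forces $s_k-t_k\to\infty$. By \eqref{eq-track} again, $b\leq\half$ on the whole forward orbit of $z$.

The orbit of $z$ stays in $P$, so it projects to a connecting orbit by Corollary~\ref{cor-rec}. Along it, $b$ is equal to an integer $b_-$ in the far past and to an integer $b_+\leq0$ in the far future. The hypothesis and \eqref{eq-pot} give $b_-\leq b_+$. So a backward limit point $y'$ of $z$ lies in $P\cap B$. But
\[
L(y')\leq L(\varphi_{-1}(z))<L(z)\leq L(y),
\]
which contradicts the choice of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
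Let $S=S_g$ be a section cohomologous to $\alpha$. It avoids the compact invariant set $\Rec$, so $F_S$ and the homotopies of Section~\ref{sec-sections} vanish near $\Rec$. Hence $F_S$ defines a class $[S]_\germ$ above $\alpha$, which is invariant under isotopy along the flow. By Lemma~\ref{lem-dict}, this class has a potential that agrees with $g$ on $\hRec$.

If $[S_{g_0}]_\germ=[S_{g_1}]_\germ$, then by Lemma~\ref{lem-pot} we can add an integer to $g_1$ so that $g_0=g_1$ on $\hRec$. This does not change $S_{g_1}$, and Lemma~\ref{lem-iso} gives the isotopy. In particular, only the empty section has $[S]_\germ=0$.

(i)$\Rightarrow$(ii). Let $\beta=[S_g]_\germ$. For small $\epsilon$, if $x\to_\epsilon y$ with $x,y\in\hRec$, then the integers $g(x),g(y)$ satisfy $g(x)\leq g(y)$ by \eqref{eq-floor}. By \eqref{eq-pot}, $\beta$ is non-negative on $D_\epsilon$, and so on its closure.

(ii)$\Rightarrow$(iii). Take a connecting orbit, a neighborhood $U$ of $\Rec$ and $\epsilon>0$. Follow an orbit in $\Rec$ for one unit of time, jump to a long arc of the connecting orbit, follow it, and jump back to $\Rec$. If the arc is long enough, both jumps are smaller than $\epsilon$ and are filled by short paths in $U$. This gives an element of $D_\epsilon$ with the same component in $H_1(M,U)$ as the connecting orbit. So the class of that orbit lies in $D_{\varphi,\alpha}$.

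(iii)$\Rightarrow$(i). By Lemmas~\ref{lem-pot} and~\ref{lem-real}, $\beta=[S_g]_\germ$ for some staircase $g$. The section $S_g$ is not empty because $\beta\neq0$.
\end{proof}

\section{Counting the sections}\label{sec-card}

For $x,y\in\hRec$, write $x\recto y$ if $x\to_\epsilon y$ for all $\epsilon>0$. The points $p(x)$ and $p(y)$ belong to the same vertex of $G_{\varphi,\alpha}$ if $\tau^kx\recto y\recto\tau^kx$ for some $k$. There is an edge from the vertex of $p(x)$ to that of $p(y)$ if $\tau^kx\recto y$ for some $k$. Edges can be composed, so the graph is \emph{transitive} when it contains all possible edges.

\begin{lemma}\label{lem-graph}
Let $x,y\in\hRec$, and let $g$ run over the staircases. There is an edge from $p(x)$ to $p(y)$ if and only if $g(y)-g(x)$ is bounded below. The two points belong to the same vertex if and only if $g(y)-g(x)$ does not depend on $g$. The vertices are the connected components of $\Rec$.
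\end{lemma}

\begin{proof}
The first two claims follow from the identity
\[
\inf_g\,\big(g(y)-g(x)\big)=\sup\{k\in\ZZ:\tau^kx\recto y\}.
\]
The inequality $\geq$ comes from \eqref{eq-mono}. For the other one, let $m$ be an integer larger than the right side. Only finitely many $k\geq m$ satisfy $\tau^kx\to_{\epsilon_0}y$, so for small $\epsilon$ none satisfies $\tau^kx\to_\epsilon y$. Apply Lemma~\ref{lem-sep} to $A=\{\tau^kx:k\geq m\}$ and $B=\{y\}$. As staircases are constant along the orbits in $\hRec$, we get $g(y)-g(x)\leq m-1$.

The difference of two staircases induces a locally constant function on $\Rec$, so each component lies in one vertex. Suppose now that $x\recto y\recto x$, with $p(x)$ and $p(y)$ in different components. There is a continuous $w\colon M\to[0,1]$ with $w(\Rec)\subset\{0,1\}$ that separates these two points. A fine sequence from $x$ to $y$ is bounded by \eqref{eq-floor}, so it accumulates at a point $z$ with $w(p(z))=\half$. By \eqref{eq-mono}, $g(x)\leq g(z)\leq g(y)=g(x)$ for every staircase $g$. Then $z\in\hRec$, a contradiction.
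\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Fix a staircase $g_0$. By Theorem~\ref{thm-B} and Lemma~\ref{lem-pot}, the isotopy classes of sections correspond to the continuous functions $g-g_0\colon\Rec\to\ZZ$, taken modulo constants. A compact metric space carries only countably many continuous integer functions. If $\alpha=0$ and $\beta$ satisfies (ii), so do its positive multiples. They are distinct since the groups $H^1(M,U)$ have no torsion.

Let $\alpha\neq0$. By Lemma~\ref{lem-graph}, $\PS(\alpha)$ is a singleton if and only if there is at most one vertex. If the graph is finite and transitive, a section is determined by finitely many bounded integers $g(y)-g(x)$, so $\PS(\alpha)$ is finite. Conversely, if $\PS(\alpha)$ is finite, then every $g(y)-g(x)$ is bounded, so the graph is transitive. It is also finite, because its vertices are separated by finitely many functions $g-g_0$, each with finitely many values on $\Rec$.
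\end{proof}

\appendix

\section{When sections are manifolds}\label{app}

In \cite{MarII}, a partial cross-section is a non-empty compact submanifold $S$ of codimension one, with $\partial S\subset\partial M$, that no short orbit arc meets twice. By invariance of domain, applied to the doubles if there is a boundary, $S$ is then a section in our sense. Conversely, a non-empty section that is a topological manifold satisfies this definition.

\begin{proposition}
Every section is a topological manifold if $M$ is smooth and $\varphi$ is generated by a continuous, uniquely integrable vector field. The same holds for every continuous flow if $\dim M\leq3$.
\end{proposition}

\begin{proof}
Two flow boxes around a point have locally homeomorphic bases, by projection along the flow. In the first case, each point of a section lies on a small smooth disc or half-disc transverse to the vector field, and this disc has a flow box by invariance of domain. For the second case, local sections of flows on manifolds are generalized manifolds of codimension one, and so are manifolds when the ambient dimension is at most $3$ \cite{CO}. If $\partial M\neq\emptyset$, apply this to $\partial M$ and to the double of $M$.
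\end{proof}

In general a section need not be a manifold, as Chewning \cite{Che} observed. Here is a compact version of his example.

\begin{example}
Bing's dogbone space is not a manifold, it is Euclidean near infinity, and its product with $\RR$ is $\RR^4$ \cite{Bin}. Let $Y$ be its one-point compactification. Then $M=Y\times\TT$ is a closed connected $4$-manifold. Let $\varphi$ rotate the second factor, and let $f$ be the projection to $\TT$. Its class $\alpha$ is not zero. Both $h$ and $h+\half$ are staircases, so $-\alpha$ is quasi-Lyapunov and $\Rec$ is empty. By Lemma~\ref{lem-iso}, every section cohomologous to $\alpha$ is homeomorphic to $Y$. Hence none is a manifold.
\end{example}

\begin{thebibliography}{FKLZ04}

\bibitem[AW17]{AW} E.~Akin and J.~Wiseman. Chain recurrence for general spaces. arXiv:1707.09601, 2017.

\bibitem[Bin59]{Bin} R.~H. Bing. The cartesian product of a certain nonmanifold and a line is $E^4$. \emph{Ann. of Math.} 70 (1959), 399--412.

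\bibitem[Che74]{Che} W.~C. Chewning. A dynamical system on $E^4$ neither isomorphic nor equivalent to a differential system. \emph{Bull. Amer. Math. Soc.} 80 (1974), 150--153.

\bibitem[CO75]{CO} W.~C. Chewning and R.~S. Owen. Local sections of flows on manifolds. \emph{Proc. Amer. Math. Soc.} 49 (1975), 71--77.

\bibitem[Con78]{Con} C.~Conley. \emph{Isolated invariant sets and the Morse index}. CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem[FKLZ04]{FKLZ} M.~Farber, T.~Kappeler, J.~Latschev and E.~Zehnder. Lyapunov 1-forms for flows. \emph{Ergodic Theory Dynam. Systems} 24 (2004), 1451--1475.

\bibitem[Fri82]{Fri} D.~Fried. The geometry of cross sections to flows. \emph{Topology} 21 (1982), 353--371.

\bibitem[HSZ01]{HSZ} M.~W. Hirsch, H.~L. Smith and X.-Q. Zhao. Chain transitivity, attractivity, and strong repellors for semidynamical systems. \emph{J. Dynam. Differential Equations} 13 (2001), 107--131.

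\bibitem[Mar25a]{MarI} T.~Marty. Partial section I: $\alpha$-recurrence and equivariant Lyapunov maps. arXiv:2512.04994, 2025.

\bibitem[Mar25b]{MarII} T.~Marty. Partial section II: classification for general flows. arXiv:2512.05504, 2025.

\bibitem[Mar26]{MarIII} T.~Marty. Partial section III: for Anosov flows. arXiv:2605.30956, 2026.

\bibitem[Mos89]{Mos89} L.~Mosher. Equivariant spectral decomposition for flows with a $\ZZ$-action. \emph{Ergodic Theory Dynam. Systems} 9 (1989), 329--378.

\bibitem[Mos91]{Mos91} L.~Mosher. Surfaces and branched surfaces transverse to pseudo-Anosov flows on 3-manifolds. \emph{J. Differential Geom.} 34 (1991), 1--36.

\bibitem[Nac65]{Nac} L.~Nachbin. \emph{Topology and order}. Van Nostrand, 1965.

\bibitem[Sch57]{Sch} S.~Schwartzman. Asymptotic cycles. \emph{Ann. of Math.} 66 (1957), 270--284.

\bibitem[Sul76]{Sul} D.~Sullivan. Cycles for the dynamical study of foliated manifolds and complex manifolds. \emph{Invent. Math.} 36 (1976), 225--255.

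\end{thebibliography}

\end{document}
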